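\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\cut}{\operatorname{cut}}

\title{\scshape Optimal conditions for a giant component after percolation of product graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

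\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a Cartesian product of connected graphs whose maximum degrees are $o(d)$, where $d$ is the average degree of $G$. Let $F$ be a factor of largest order, let $p=c/d$ with $c>1$, and let $y>0$ solve $1-y=e^{-cy}$. We prove that $p$-percolation of $G$ typically leaves a unique giant component, of order $(y+o(1))|G|$, provided that the isoperimetric constant of $F$ is at least $\exp(-(1-\varepsilon)y^2p|G|/|F|)$. No expansion is required of the other factors. The degree condition and the constant in the exponent are both best possible. This strengthens theorems of Lichev and of Diskin, Erde, Kang and Krivelevich.
\end{abstract}

\hspace{1em}Keywords: giant component, product graph, percolation, isoperimetric constant, sharp threshold

\hspace{1em}MSC Class: 05C76, 05C80, 60K35

\section{Introduction}

Erd\H{o}s and R\'enyi~\cite{ER} discovered that a random graph acquires a component of linear order when its average degree passes $1$. At average degree $c>1$, this giant component is unique and covers a proportion $y(c)+o(1)$ of the vertices, where $y(c)$ is the positive solution of $1-y=e^{-cy}$. The same picture holds for percolation of the hypercube, by the work of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and of Bollob\'as, Kohayakawa and {\L}uczak~\cite{BKL}.

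Lichev~\cite{Lic} extended the phase transition to Cartesian products of $n$ connected graphs with bounded degrees and isoperimetric constants at least $n^{-\gamma}$. He showed that a component of linear order appears at $p=1/d$, where $d$ is the average degree of the product. He also observed that this fails for the product of a hypercube and a cycle of length $2^{2^n}$, and asked whether either of his hypotheses can be weakened (\cite{Lic}, Questions 5.1 and 5.2). The strongest answer known to us is due to Diskin, Erde, Kang and Krivelevich~\cite{DEKK}. For bounded degrees and $p=(1+\varepsilon)/d$ with $\varepsilon$ small, they lowered the isoperimetric requirement to $n^{-n^{1/4}}$, proved that the giant is unique and found its asymptotic order. They also showed that the degree hypothesis cannot simply be dropped, using a factor of maximum degree much larger than $d$. Finer results hold for regular factors of bounded order~\cite{DEKKreg}.

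There are also criteria that do not use a product structure. Those in~\cite{DEKKiso,DK} concern regular graphs with good expansion, and the criterion of Hartarsky, Severo and Teixeira~\cite{HST} is again isoperimetric. With no expansion at all, Christoph, Morawski and Wigderson~\cite{CMW} showed that any graph of average degree $d$ typically has a component of order $\Omega(d)$ above $p=1/d$.

In this paper we find the optimal form of both of Lichev's hypotheses. The degrees of the factors may be as large as $o(d)$. Expansion is needed only in the largest factor, whose isoperimetric constant may be doubly exponentially small in $n$, and we determine the exact constant in the exponent.

\subsection{Notation and terminology}

We write $|\Gamma|$, $\Delta(\Gamma)$, $L_1(\Gamma)$ and $L_2(\Gamma)$ for the order of a graph $\Gamma$, its maximum degree, and the orders of its two largest components. The set of vertices in components of order at least $M$ is denoted by $\cL_M(\Gamma)$. For $U\subseteq V(\Gamma)$, the \emph{boundary} $\partial U$ is the set of edges with exactly one end in $U$. The \emph{isoperimetric constant} of $\Gamma$ is
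\[
i(\Gamma)=\min\{|\partial U|/|U| : 1\le |U|\le |\Gamma|/2\}.
\]
In the Cartesian product $\Gamma_1\sq\cdots\sq\Gamma_n$, two $n$-tuples are adjacent if they differ in exactly one coordinate and are adjacent in the corresponding factor. The random graph $\Gamma_p$ keeps the edges of $\Gamma$ independently with probability $p$. Kept edges are \emph{open} and the others are \emph{closed}.

Let $y_M(\lambda)$ be the probability that a Bienaym\'e--Galton--Watson tree with Poisson$(\lambda)$ offspring has at least $M$ vertices. As $M\to\infty$, it decreases to the survival probability $y(\lambda)$. The function $y$ is continuous, and is positive exactly when $\lambda>1$.

Asymptotic notation refers to $n\to\infty$, and \emph{a.a.s.} means with probability tending to $1$. Our statements concern arbitrary sequences of graphs, so their error terms are uniform over the objects satisfying their hypotheses.

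\subsection{Our result}

For every $n$, let $G_1,\dots,G_n$ be connected graphs, which may depend on $n$, ordered so that $2\le |G_1|\le\dots\le|G_n|$. Set
\[
G=G_1\sq\cdots\sq G_n,\qquad F=G_n,\qquad H=G_1\sq\cdots\sq G_{n-1},\qquad h=|H|.
\]
Let $d$ be the average degree of $G$ and let $\Delta=\max_j\Delta(G_j)$. Since $d$ is the sum of the average degrees of the factors, $n\le d\le n\Delta$. Throughout, $c>0$ is a constant, $p=c/d$ and $y=y(c)$.

\begin{theorem}\label{main}
Suppose that $\Delta=o(d)$, and fix $\varepsilon\in(0,1)$.
\begin{enumerate}
\item[a)] If $c<1$, then a.a.s. $L_1(G_p)\le \exp(-\Omega(d/\Delta))\,|G|$.
\item[b)] If $c>1$ and $i(F)\ge \exp(-(1-\varepsilon)y^2ph)$, then a.a.s.
\[
L_1(G_p)=(y+o(1))|G|\qquad\text{and}\qquad L_2(G_p)=o(|G|).
\]
\item[c)] If $c>1$ and $F$ is a path with $|F|\ge\exp((1+\varepsilon)y^2ph)$, then a.a.s. $L_1(G_p)=o(|G|)$.
\end{enumerate}
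\end{theorem}

A path $F$ has $i(F)=1/\lfloor |F|/2\rfloor$. Hence part c) shows that the exponent in part b) is asymptotically optimal \emph{for every choice of $H$}. The hypothesis $\Delta=o(d)$ holds, for instance, if $\Delta=o(n)$, or if the factors are regular of a common degree, however large. It cannot be replaced by $\Delta\le\alpha d$ for any constant $\alpha>0$, see Remark~\ref{rem degree}.

\begin{corollary}\label{cor}
If $\Delta=o(d)$ and $c>1$, then the conclusion of Theorem~\ref{main}~b) holds in each of the following cases:
\begin{enumerate}
\item[(i)] $i(G_n)\ge\exp(-(1-\varepsilon)cy^2\,2^{n-1}/n)$ for some fixed $\varepsilon>0$;
\item[(ii)] $\log|G_n|\le|G_{n-1}|$.
\end{enumerate}
\end{corollary}

The constant in (i) is attained by the product of a hypercube and a path. Case (ii) has no isoperimetric hypothesis. It covers, for example, the $n$-th Cartesian power of any connected regular graph with at least one edge, even one that depends on $n$.

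Let us outline the proof of part b). The argument of~\cite{AKS}, developed in~\cite{Lic,DEKK}, builds large components and then merges them using global expansion. We use a renormalisation instead. In a product $B$ of most of the factors, we find disjoint \emph{cells} of size $\Theta(d^2)$, each of which very likely has a proportion close to $y$ of its vertices in one component. The connections need not be local, so different cells are dependent. Nevertheless, Harris' inequality lets us discard a few cells so that any set of the remaining ones fails with exponentially small probability. Each cell then defines a highly supercritical percolation on the product of the remaining factors, which we analyse by counting cuts. Separating two copies of $H$ requires closing about $y^2h$ edges, which explains the exponent $y^2ph$. Renormalising over one factor of a Cartesian product is a known device, see for example~\cite{FP}.

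Section~\ref{sec prelim} collects the tools. The three parts of Theorem~\ref{main} are proved in Sections~\ref{sec a}, \ref{sec b} and~\ref{sec c}, and Section~\ref{sec disc} contains some open questions.

\section{Preliminaries}\label{sec prelim}

From now on $\Delta=o(d)$, except in Remark~\ref{rem degree}. A \emph{product of weight $b$}, where $b>0$ is a constant, is a Cartesian product of connected graphs of maximum degree at most $\Delta$ whose average degree is $(b+o(1))d$. Thus $G$ and $H$ have weight $1$. If $b=b_1+\dots+b_m$ with positive constants $b_i$, then the factors of a product of weight $b$ can be grouped greedily into products of weights $b_1,\dots,b_m$. Each of these has order $\Omega(d)$. Hence a product of positive weight is larger than any fixed power of $d$, and in particular
\begin{equation}\label{eq logh}
\log h=o(ph).
\end{equation}

\subsection{Probabilistic preliminaries}

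\textbf{Concentration:} We use Chernoff's inequality for sums of independent $[0,1]$-valued variables, see~\cite{JLR}. We also use the following form of the bounded difference inequality, see~\cite{McD,War}. If a function $f$ of $m$ independent Bernoulli$(p)$ variables changes by at most $\Lambda$ when one variable is changed, then
\[
\Prob(|f-\E f|\ge t)\le 2\exp\left(-\frac{t^2}{2mp\Lambda^2+2\Lambda t/3}\right).
\]
Changing the state of one edge adds or removes at most $2M$ vertices of $\cL_M$, so we obtain the following.

\begin{lemma}\label{conc}
Fix $M$ and $\eta>0$. Let $\Gamma$ have average degree $O(d)$, with $|\Gamma|\to\infty$. Let $f$ be a function on the subsets of $V(\Gamma)$ that changes by $O(1)$ when one vertex is added. Then $f(\cL_M(\Gamma_p))$ is within $\eta|\Gamma|$ of its mean with probability $1-e^{-\Omega(|\Gamma|)}$.
\end{lemma}

\medskip\noindent
\textbf{The local picture:} As observed in~\cite{Lic}, the degrees of adjacent vertices of a product differ by at most $\Delta$.

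\begin{lemma}\label{local}
Let $B$ be a product of weight $b$, and fix $M$. All but $o(|B|)$ vertices $v$ have degree $(b+o(1))d$ and satisfy $\Prob(v\in\cL_M(B_p))=y_M(bc)+o(1)$. Moreover, if $\omega\to\infty$, then a.a.s. $|\cL_\omega(B_p)|\le(y(bc)+o(1))|B|$.
\end{lemma}
\begin{proof}
The degree of a uniform vertex is a sum of independent variables in $[0,\Delta]$, so its variance is $O(\Delta d)=o(d^2)$. Thus almost every vertex $v$ has degree $(b+o(1))d$, and then so does every vertex within distance $M$ of $v$. Explore the component of such a $v$ until it is exhausted or $M$ vertices are found. At each of the at most $M$ steps, the conditional law of the number of new vertices is within $o(1)$ of Poisson$(bc)$ in total variation. This gives the first assertion. The second follows from Lemma~\ref{conc} by letting $M\to\infty$.
\end{proof}

\medskip\noindent
\textbf{Edges between components:} The next lemma is a form of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT}.

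\begin{lemma}\label{KKT}
Let $\Gamma$ be a multigraph with at most $k$ vertices, and let $t$ be a positive integer. The probability that at least $t$ edges of $\Gamma$ join different components of $\Gamma_p$ is at most $\Prob(\mathrm{Bin}(t,p)<k)$.
\end{lemma}
\begin{proof}
Go through the edges in order, and reveal an edge only if its ends are not yet connected by revealed open edges. Every edge joining different components of $\Gamma_p$ is revealed, while fewer than $k$ revealed edges are open.
\end{proof}

\medskip\noindent
\textbf{From large sets to all sets:} Harris' inequality~\cite{Har} states that, under a product measure, two increasing events are positively correlated, and so are two decreasing events. We combine it with the removal of a maximal bad set, as one does when extracting an expander.

\begin{lemma}\label{harris}
Let $(\mathcal E_i)_{i\in I}$ be a finite family of events in a product space, all increasing or all decreasing. Write $\mathcal E_X=\bigcap_{i\in X}\mathcal E_i$, and let $\lambda,t>0$. Suppose that $\Prob(\mathcal E_X)<e^{-\lambda|X|}$ whenever $|X|\ge t$. Then there is $I^*\subseteq I$ with $|I^*|<t$ such that $\Prob(\mathcal E_X)\le e^{-\lambda|X|}$ for every $X\subseteq I\setminus I^*$.
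\end{lemma}
\begin{proof}
Let $I^*$ be maximal subject to $\Prob(\mathcal E_{I^*})\ge e^{-\lambda|I^*|}$; the empty set has this property. Then $|I^*|<t$. For non-empty $X\subseteq I\setminus I^*$, Harris' inequality and maximality give
\[
\Prob(\mathcal E_X)\,e^{-\lambda|I^*|}\le\Prob(\mathcal E_{X\cup I^*})<e^{-\lambda(|X|+|I^*|)}.\qedhere
\]
\end{proof}

\subsection{Combinatorial preliminaries}

\textbf{Cuts in a product of two trees:} Let $T,T'$ be trees such that $R=T\sq T'$ has maximum degree at most $d$. A \emph{square} is the product of an edge of $T$ and an edge of $T'$. Call two edges of $R$ \emph{close} if they lie in a common square, and call a set of edges \emph{coherent} if it is connected under this relation. The \emph{pieces} of a set of edges are its maximal coherent subsets. The following is standard, see~\cite{BB,Tim}.

\begin{lemma}\label{pieces}
Every piece of a boundary in $R$ is itself a boundary. At most $(9d)^m$ coherent sets of size $m$ contain any given edge.
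\end{lemma}
\begin{proof}
The squares generate the cycle space of $R$ over $\mathbb F_2$. Indeed, by adding squares one can push an even subgraph off the copy of $T'$ over a leaf of $T$, and then use induction. A piece of $\partial U$ contains either all or none of the edges of $\partial U$ in a given square. So it meets every square, and hence every cycle, in an even number of edges. It is therefore a boundary.

Each edge is close to at most $3d$ others. The count follows from the usual bound $(eD)^{m-1}$ on the number of connected $m$-sets containing a given vertex in a graph of maximum degree $D$.
\end{proof}

\medskip\noindent
\textbf{Connected partitions:} We also need a simple decomposition, compare~\cite{KN}.

\begin{observation}\label{partition}
A connected graph with maximum degree at most $\Delta$ and at least $t$ vertices can be partitioned into connected parts of orders between $t$ and $(\Delta+1)t$.
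\end{observation}
\begin{proof}
Root a spanning tree. Repeatedly detach a minimal subtree that consists of a vertex and all its remaining descendants and has at least $t$ vertices. Each such subtree has at most $\Delta t$ vertices. Fewer than $t$ vertices are left at the end, and we add them to an adjacent part.
\end{proof}

\section{Proof of Theorem~\ref{main}~a) -- the subcritical regime}\label{sec a}

This part is a short variant of the corresponding argument in~\cite{Lic}.

\begin{proof}[Proof of Theorem~\ref{main}~a)]
Let $\xi=1-c$ and $r=\lfloor\xi d/(2\Delta)\rfloor$. By Chernoff's inequality, the proportion of vertices of degree at least $(1+\xi/2)d$ is $e^{-\Omega(d/\Delta)}$. If $v$ has smaller degree, then all vertices within distance $r$ of $v$ have degree at most $(1+\xi)d$. So, for $j\le r$, the expected number of open paths of length $j$ from $v$ is at most $(1-\xi^2)^j$.

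If the component of $v$ has at least $t$ vertices, then either there is an open path of length $r$ from $v$, or there are at least $t$ shorter ones. This has probability at most $(1-\xi^2)^r+1/(\xi^2t)$. Take $t=\sqrt{|G|}\ge 2^{n/2}\ge2^{d/(2\Delta)}$. Then $\E|\cL_t(G_p)|\le e^{-\Omega(d/\Delta)}|G|$, and Markov's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}~b) -- the supercritical regime}\label{sec b}

Let $B$ be a product of weight $b$ with $bc>1$, and write $\bar y=y(bc)$. For $Z\subseteq V(B)$, the \emph{core} $D(Z)$ is a largest intersection of $Z$ with a component of $B_p$, with ties broken by a fixed rule. Let $D'(Z)$ be the core of $Z$ in an independent copy $B_p'$ of $B_p$.

\begin{proposition}\label{cells}
Fix $\delta\in(0,\bar y^2/4)$. There are a constant $\kappa>0$, an integer $z=\Theta(d^2)$ and, for large $n$, a family $\cZ$ of disjoint $z$-subsets of $V(B)$, called \emph{cells}, with the following properties. The cells cover at least $(1-\delta)|B|$ vertices. Moreover, calling a cell $Z$ \emph{poor} if $|D(Z)\cap D'(Z)|<(\bar y^2-\delta)z$, we have
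\[
\Prob(\text{every cell in $\cX$ is poor})\le e^{-\kappa z|\cX|}\qquad\text{for every }\cX\subseteq\cZ.
\]
\end{proposition}

\begin{proof}
Let $\beta=\delta/13$. Choose $\alpha\in(0,b/2)$ with $y((b-2\alpha)c)\ge\bar y-\beta$. Write $B=B_0\sq A_1\sq A_2$, where the three products have weights $b-2\alpha$, $\alpha$ and $\alpha$. Set $s=\lceil\alpha\beta d/2\rceil$ and $z=s^2$.

\medskip\noindent\emph{The cells.}
Call a vertex of $A_i$ \emph{light} if its degree in $A_i$ is at most $2\alpha d$. As long as some light vertex has $s$ uncovered neighbours, cover $s$ of them and call them a \emph{bundle}, with that light vertex as its \emph{centre}. By the variance bound in the proof of Lemma~\ref{local}, the degrees of the vertices that are not light sum to $o(d|A_i|)$. So, when we stop, the degrees of the uncovered vertices sum to at most $(s+o(d))|A_i|$. Almost all vertices have degree $(\alpha+o(1))d$, and hence at most $\beta|A_i|$ vertices are uncovered.

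Let $\cZ_0$ consist of the sets $\{x\}\times S_1\times S_2$, where $x\in V(B_0)$ and $S_i$ is a bundle in $A_i$. These cells are disjoint and cover at least $(1-2\beta)|B|$ vertices. The family $\cZ$ will be a subfamily of $\cZ_0$.

Suppose that two vertices $a,a'$ of a bundle differ from its centre $o$ in different factors. Applying both changes to $o$ gives a common neighbour $m(a,a')$ of $a$ and $a'$. It differs from $o$ in exactly two factors, and together with $o$ it determines $\{a,a'\}$. For each $a$, the vertex $m(a,a')$ is defined for all but at most $\Delta$ choices of $a'$.

Two vertices of a cell are \emph{collinear} if they differ in exactly one of the coordinates $A_1,A_2$. If their values there are $a,a'$ and $m(a,a')$ is defined, then $m(a,a')$ gives a path of length two between them in $B$. We call this path a \emph{link} of the cell. Links have the following properties.
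\begin{itemize}
\item The links of one cell have distinct midpoints. These lie outside the cell and have the same $B_0$-coordinate as the cell.
\item Every edge of $B$ lies in at most two links, over all cells. Indeed, one end of a link determines the cell, and the midpoint then determines the other end.
\item Every vertex of $B$ lies in $O(d)$ links. It is an end of at most $2s$ links. If it is the midpoint of a link in direction $A_i$, then its $A_i$-coordinate is at distance two from a light vertex and so has degree $O(d)$, and the previous property applies.
\end{itemize}

\medskip\noindent\emph{One cell.}
Let $L\subseteq V(B)$ and let $\pi$ be a partition of a cell $Z$. Write $\tp(\pi,L)$ for the largest number of vertices of $L$ in a class of $\pi$. Write $\cut(\pi,L)$ for the number of links of $Z$ that have all three vertices in $L$ and whose ends lie in different classes. For a constant $\Lambda$, define
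\[
\phi_Z(L)=\min_\pi\left(\tp(\pi,L)+\frac{\Lambda}{s}\cut(\pi,L)\right).
\]

\begin{claim}\label{one cell}
There is $\Lambda=\Lambda(\bar y,\beta)$ with the following property. If the vertices of $Z$ and the midpoints of its links belong to $L$ independently, each with probability at least $\theta:=\bar y-2\beta$, then a.a.s. $\phi_Z(L)\ge(\bar y-3\beta)z$.
\end{claim}
\begin{proof}
Identify $Z$ with $S_1\times S_2$, and let $U=Z\cap L$. By Chernoff's inequality, a.a.s. $|U|\ge(\theta-\beta/2)z$, and for all $a,a'\in S_1$ there are at least $\theta^2s/2$ elements $t\in S_2$ with $(a,t),(a',t)\in U$. Condition on such a $U$. The implicit constants below depend only on $\theta$ and $\beta$.

Fix $\pi$ with $\tp(\pi,L)<(\theta-\beta)z$. Every vertex of $U$ is separated by $\pi$ from at least $\beta z/2$ others, so there are $\Omega(s^4)$ separated pairs $(a_1,a_2),(a_1',a_2')$ in $U$. For each of them there are $\Omega(s)$ sequences
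\[
(a_1,a_2),\ (a_1,t),\ (a_1',t),\ (a_1',a_2')
\]
inside $U$. Every such sequence contains two consecutive terms that are collinear and separated. A given ordered collinear pair occurs in this way in at most $2s^2$ sequences. Thus $U$ contains $\Omega(s^3)$ separated collinear pairs, and all but $O(\Delta s^2)=o(s^3)$ of them are the ends of a link.

By Chernoff's inequality for the midpoints, there is a constant $\gamma>0$ such that $\cut(\pi,L)\ge\gamma s^3$ with probability $1-e^{-\Omega(s^3)}$. There are at most $z^z=e^{o(s^3)}$ partitions, so a.a.s. this holds for all such $\pi$ at once. Take $\Lambda=1/\gamma$.
\end{proof}

\noindent\emph{Many cells.}
Call $\cX\subseteq\cZ_0$ \emph{big} if $z|\cX|\ge\beta|B|$. We show that every big $\cX$ satisfies
\begin{equation}\label{eq global}
\Prob\Big(\sum_{Z\in\cX}|D(Z)|<(\bar y-5\beta)z|\cX|\Big)\le e^{-\Omega(|B|)}.
\end{equation}
Let $\eta=\alpha\beta^3/(8\Lambda)$, and fix an integer $M\ge2/(c\eta)$. We expose $B_p$ in two rounds.

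In the first round, expose the edges inside the copies of $B_0$. Let $L$ be the set of vertices lying in components of order at least $M$ of the resulting graph. Vertices with the same $B_0$-coordinate $x$ lie in different copies, so they belong to $L$ independently. By Lemma~\ref{local}, for all but $o(|B_0|)$ values of $x$ they do so with probability at least $\theta$. By Claim~\ref{one cell}, the function $f(L)=\sum_{Z\in\cX}\phi_Z(L)$ therefore has mean at least $(\bar y-3\beta)z|\cX|-o(|B|)$. Adding a vertex to $L$ changes $f$ by at most $1+O(d)\Lambda/s=O(1)$. By Lemma~\ref{conc}, with probability $1-e^{-\Omega(|B|)}$,
\[
f(L)\ge(\bar y-4\beta)z|\cX|.
\]

In the second round, expose the remaining edges. Let $\nu$ be the number of second-round edges of $B$ whose ends lie in $L$ and in different components of $B_p$. Contract each first-round component in $L$ to a vertex. There are at most $|B|/M\le c\eta|B|/2$ of these components. So Lemma~\ref{KKT} and Chernoff's inequality give $\nu\le\eta d|B|$ with probability $1-e^{-\Omega(|B|)}$.

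Now let $\pi_Z$ be the partition of $Z$ by the components of $B_p$. Then $|D(Z)|\ge\tp(\pi_Z,L)$. Every link counted by $\cut(\pi_Z,L)$ contains an edge counted by $\nu$, so $\sum_Z\cut(\pi_Z,L)\le2\nu$. On the two events above,
\[
\sum_{Z\in\cX}|D(Z)|\ge f(L)-\frac{2\Lambda\nu}{s}\ge(\bar y-4\beta)z|\cX|-\beta^2|B|\ge(\bar y-5\beta)z|\cX|.
\]
This proves~\eqref{eq global}.

\medskip\noindent\emph{Discarding cells.}
Fix $M'$ with $y_{M'}(bc)\le\bar y+\beta/2$, and set $\cL=\cL_{M'}(B_p)$ and $\cL'=\cL_{M'}(B_p')$. Consider five types of failure of a cell $Z$:
\begin{gather*}
|D(Z)|<(\bar y-5\beta)z,\qquad |D'(Z)|<(\bar y-5\beta)z,\\
|\cL\cap Z|>(\bar y+\beta)z,\qquad|\cL'\cap Z|>(\bar y+\beta)z,\qquad|\cL\cap\cL'\cap Z|<(\bar y^2-\beta)z.
\end{gather*}
The third and fourth events are increasing, and the others are decreasing.

For each type and each big $\cX$, the probability that all cells of $\cX$ have a failure of that type is $e^{-\Omega(|B|)}$. For the first two types this follows from~\eqref{eq global}. For the others, sum the relevant quantity over $\cX$, estimate its mean by Lemma~\ref{local}, and apply Lemma~\ref{conc} to the disjoint union of two copies of $B$. As $z|\cX|\le|B|$, these probabilities are smaller than $e^{-\kappa_0z|\cX|}$ for a constant $\kappa_0>0$.

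Apply Lemma~\ref{harris} to each type, discarding fewer than $\beta|B|/z$ cells each time. The remaining family $\cZ$ covers at least $(1-7\beta)|B|$ vertices. For each type, the bound $e^{-\kappa_0z|\cX|}$ now holds for \emph{all} $\cX\subseteq\cZ$.

Suppose that $Z$ has no failure. Then $|D(Z)|\ge M'$, so $D(Z)$ is a subset of $\cL\cap Z$ that misses at most $6\beta z$ of its vertices. The same holds for $D'(Z)$ and $\cL'$. Hence $|D(Z)\cap D'(Z)|\ge(\bar y^2-13\beta)z$, and $Z$ is not poor. So if all cells of a non-empty family $\cX\subseteq\cZ$ are poor, then at least $|\cX|/5$ of them have a failure of the same type. This has probability at most $5\cdot2^{|\cX|}e^{-\kappa_0z|\cX|/5}\le e^{-\kappa_0z|\cX|/6}$.
\end{proof}

\begin{corollary}\label{one point}
In Proposition~\ref{cells}, all but at most $6\sqrt\delta|B|$ vertices $v$ lie in a cell $Z$ and satisfy $\Prob(v\in D(Z))\ge\bar y-\delta^{1/4}$.
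\end{corollary}
\begin{proof}
For $v$ in a cell $Z$, let $g(v)=\Prob(v\in D(Z))$. Then $\sum_{v\in Z}g(v)^2=\E|D(Z)\cap D'(Z)|\ge(\bar y^2-\delta-o(1))z$. For fixed $M$ we have $g(v)\le\Prob(Z\text{ is poor})+\Prob(v\in\cL_M(B_p))$. So, by Lemma~\ref{local}, $g(v)\le\bar y+\delta$ for all but $o(|B|)$ vertices.

Thus, on the covered vertices, $(\bar y+\delta)^2-g(v)^2$ has average at most $4\delta$, is at least $-1$, and is negative only $o(|B|)$ times. By Markov's inequality it exceeds $\sqrt\delta$ for at most $5\sqrt\delta|B|$ vertices. The other covered vertices have $g(v)^2\ge\bar y^2-\sqrt\delta$.
\end{proof}

For the next three lemmas, keep $B$, $\delta$ and $\cZ$ as in Proposition~\ref{cells}, and let $R$ be a graph with $\Delta(R)=o(d)$. We percolate $B\sq R$. For $u\in V(R)$, let $D(Z,u)$ be the core of $Z$ in the copy $B\times\{u\}$, defined using only the edges of that copy. For $uv\in E(R)$, call the pair $(Z,uv)$ \emph{broken} if no open edge joins $D(Z,u)$ to $D(Z,v)$. Set
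\[
\tau=(\bar y^2-2\delta)pz=\Theta(d).
\]

\begin{lemma}\label{broken}
For large $n$ and every $\Sigma\subseteq\cZ\times E(R)$, all pairs in $\Sigma$ are broken with probability at most $e^{-\tau|\Sigma|}$.
\end{lemma}
\begin{proof}
Call $(Z,uv)$ poor if $Z$ is poor with respect to the copies of $B$ at $u$ and $v$. Let $\Sigma_1\subseteq\Sigma$. As $E(R)$ is a union of at most $2\Delta(R)$ matchings, at least $|\Sigma_1|/(2\Delta(R))$ pairs of $\Sigma_1$ have their edges in one matching. Different edges of a matching involve independent copies of $B$. So, by Proposition~\ref{cells}, all pairs of $\Sigma_1$ are poor with probability at most
\[
\exp\left(-\frac{\kappa z|\Sigma_1|}{2\Delta(R)}\right)\le e^{-pz|\Sigma_1|}.
\]
Given all copies of $B$, the pairs that are not poor are broken independently, each with probability at most $e^{-(\bar y^2-\delta)pz}$. Summing over the possible sets $\Sigma_1$ of poor pairs gives the bound $(e^{-pz}+e^{-(\bar y^2-\delta)pz})^{|\Sigma|}\le e^{-\tau|\Sigma|}$.
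\end{proof}

We apply this bound to cuts in two ways. Both rely on the following fact. If $C$ is a union of components of $(B\sq R)_p$ and $U=\{u:D(Z,u)\subseteq C\}$, then $(Z,e)$ is broken for every $e\in\partial U$.

\begin{lemma}\label{two point}
Suppose that $R=T\sq T'$, where $T,T'$ are trees and $\log|R|=o(d\min\{|T|,|T'|\})$. For any cell $Z$ and any $u,v\in V(R)$, a.a.s. $D(Z,u)$ and $D(Z,v)$ lie in the same component of $(B\sq R)_p$.
\end{lemma}
\begin{proof}
Suppose that they do not. Let $C$ be the component containing $D(Z,u)$, and define $U$ as above. A path from $u$ to $v$ crosses $\partial U$ an odd number of times, so it crosses some piece $S$ of $\partial U$ an odd number of times. By Lemma~\ref{pieces}, $S$ is a boundary, and it separates $u$ from $v$. Let $m=|S|$ and $m_0=\min\{|T|,|T'|\}$.

By Lemmas~\ref{pieces} and~\ref{broken}, the probability that such an $S$ exists with $m\ge m_0$ is at most
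\[
d|R|\sum_{m\ge m_0}(9de^{-\tau})^m=o(1).
\]

Now let $m<m_0$. Call the copies of $T$ rows and the copies of $T'$ columns. Some row and some column contain no edge of $S$. Every row meets every column, so all rows and columns with no edge of $S$ lie on the same side of $S$. Hence one of $u,v$, say $u$, has an edge of $S$ both in its row and in its column. By coherence, these two edges are within distance $2m$ of each other. Distances in $R$ add over the two coordinates, so both edges are within distance $2m$ of $u$. The probability of this case is therefore at most $2\sum_{m\ge1}d^{2m+2}(9de^{-\tau})^m=o(1)$.
\end{proof}

\begin{lemma}\label{strip}
Suppose that $R=T\sq P$, where $T$ is a tree and $P$ is a path with ends $a\ne a'$ and $\log|P|=o(d|T|)$. Let $N=|\cZ||T|$, and fix $\rho\in(0,1]$. With probability at least $1-\exp(-(\rho-o(1))\tau N)$, there is no union $C$ of components of $(B\sq R)_p$ for which at least $\rho N$ pairs $(Z,u)\in\cZ\times V(T)$ satisfy
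\begin{equation}\label{eq sever}
D(Z,(u,a))\subseteq C\qquad\text{and}\qquad D(Z,(u,a'))\not\subseteq C.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $C$ exists, and let $U_Z=\{w\in V(R):D(Z,w)\subseteq C\}$. Call the paths $\{u\}\times P$ \emph{columns}, and call the edges inside $T\times\{a\}$ or $T\times\{a'\}$ \emph{end edges}. If some piece of $\partial U_Z$ has an edge in every column, let $S_Z$ be such a piece. Otherwise, let $S_Z$ be the union of the pieces of $\partial U_Z$ that contain an end edge.

We claim that $S_Z$ has an edge in $\{u\}\times P$ whenever~\eqref{eq sever} holds. This is clear in the first case. In the second case, consider a piece with no end edge. It is a boundary, and each of $T\times\{a\}$ and $T\times\{a'\}$ lies on a single side of it. So it meets all columns with the same parity, and this parity is even because it misses some column. But~\eqref{eq sever} means that $\partial U_Z$ meets $\{u\}\times P$ an odd number of times, and the claim follows. Consequently $\sum_Z|S_Z|\ge\rho N$.

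Let $\lambda=1/(18d)$. By Lemma~\ref{pieces}, the sum of $\lambda^{|S|}$ over the coherent sets $S$ containing a given edge is at most $1$. There are fewer than $2|T||P|$ edges and fewer than $2|T|$ end edges. So the sum of $\lambda^{|S_Z|}$ over all possible values of $S_Z$ is at most $2|T||P|+4^{|T|}=e^{o(d|T|)}$. By Lemma~\ref{broken} and a union bound over the families $(S_Z)_{Z\in\cZ}$, the probability that $C$ exists is at most
\[
(e^{-\tau}/\lambda)^{\rho N}\,e^{o(d|T|)|\cZ|}=\exp(-(\rho-o(1))\tau N).\qedhere
\]
\end{proof}

We now return to $G=H\sq F$ with $c>1$. Let $k=\lfloor\sqrt{d/\Delta}\rfloor$, so that $k\to\infty$ and $k^2\le n$. For the rest of the section write
\[
H=B\sq K,\qquad B=G_1\sq\cdots\sq G_{n-k-1},\qquad K=G_{n-k}\sq\cdots\sq G_{n-1}.
\]
Then $\Delta(K)\le k\Delta=o(d)$, the product $B$ has weight $1$, and $|K|\to\infty$. As $K$ consists of the $k$ largest factors of $H$,
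\begin{equation}\label{eq K}
\log h\le\frac nk\log|K|=o(d|K|).
\end{equation}
We first treat a last factor of moderate order.

\begin{proposition}\label{moderate}
Let $W$ be a connected graph with $\Delta(W)\le\Delta$ and $|G_{n-1}|\le|W|\le h^3$. Then a.a.s. $L_1((H\sq W)_p)\ge(y-o(1))h|W|$.
\end{proposition}
\begin{proof}
Fix $\xi\in(0,y/10)$, and fix $m$ such that $y((1-1/m)c)\ge y-\xi$. Write $B=A_1\sq\cdots\sq A_m$, where each $A_i$ has weight $1/m$. Let $Y=K\sq W$, so that $H\sq W=B\sq Y$. A component of $(B\sq Y)_p$ \emph{captures} $x\in V(B)$ if it contains at least $(y-3\xi)|Y|$ vertices of $\{x\}\times Y$. In the next two claims, the random vertices are independent of the percolation.

\begin{claim}\label{unique}
A uniform vertex $x$ of $B$ is a.a.s. captured by at most one component.
\end{claim}
\begin{proof}
Fix $M$ with $y_M(c)\le y+\xi$. Since $|Y|\to\infty$, two components capturing $x$ would put at least $2(y-3\xi)|Y|\ge(y+4\xi)|Y|$ vertices of $\{x\}\times Y$ in $\cL_M((B\sq Y)_p)$.

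The copies of $B$ are independent. By Lemma~\ref{local} and the law of large numbers, a.a.s. at most $(y+2\xi)|Y|$ vertices of $\{x\}\times Y$ lie in a component of order at least $M$ within their own copy of $B$. Both $B$ and $B\sq Y$ have weight $1$. So, by Lemma~\ref{local} again, the expected number of further vertices of $\{x\}\times Y$ in $\cL_M((B\sq Y)_p)$ is $o(|Y|)$. Markov's inequality completes the proof.
\end{proof}

\begin{claim}\label{move}
Fix $i\le m$, and let $(x,x')$ be uniform among the pairs of vertices of $B$ that agree outside $A_i$. Then a.a.s. some component captures both $x$ and $x'$.
\end{claim}
\begin{proof}
Let $B'$ be the product of the $A_j$ with $j\ne i$, and write $x=(v,a)$ and $x'=(v,a')$ with $v\in V(B')$. Apply Proposition~\ref{cells} to $B'$, with an arbitrarily small $\delta\le(\xi/2)^4$. By Corollary~\ref{one point}, with probability at least $1-6\sqrt\delta$ the vertex $v$ lies in a cell $Z$ and $\Prob(v\in D(Z))\ge y-3\xi/2$. Condition on such a $v$, and on $a,a'$.

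Let $Q$ be a shortest path from $a$ to $a'$ in $A_i$. Let $T$ and $T'$ be spanning trees of $Q\sq K$ and $W$, and set $R=T\sq T'$. Then $\Delta(R)=o(d)$. We have $|R|\le h^4$, so $\log|R|=o(d|T|)$ by~\eqref{eq K}. We also have $|Q|\le n|W|$ and $|K|\le|W|^k$, so $\log|R|\le\log n+(k+2)\log|W|=o(d|T'|)$. Thus Lemma~\ref{two point} applies to $B'\sq R$.

Fix $u\in V(R)$. By that lemma and Markov's inequality, a.a.s. the component containing $D(Z,u)$ also contains $D(Z,(a,w))$ and $D(Z,(a',w))$ for all but $o(|Y|)$ vertices $w$ of $Y$. By independence of the copies of $B'$, a.a.s. $(v,a,w)\in D(Z,(a,w))$ for at least $(y-2\xi)|Y|$ vertices $w$, and likewise for $a'$. So this component captures $x$ and $x'$. As $\delta$ was arbitrary, the claim follows.
\end{proof}

Let $x_0$ and $x_m$ be independent uniform vertices of $B$. Let $x_i$ agree with $x_m$ on $A_1,\dots,A_i$ and with $x_0$ elsewhere. Each $x_i$ is uniform, and each pair $(x_{i-1},x_i)$ is distributed as in Claim~\ref{move}. By the two claims, a.a.s. $x_0$ is captured by exactly one component, and this component captures $x_m$. As $x_m$ is independent of $x_0$ and of the percolation, a.a.s. this component captures $(1-o(1))|B|$ vertices. It then has order at least $(y-3\xi-o(1))h|W|$, and $\xi$ was arbitrary.
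\end{proof}

It remains to join the giants of many such graphs along $F$. This is the only place where $i(F)$ is used.

\begin{proof}[Proof of Theorem~\ref{main}~b)]
By Lemma~\ref{local}, a.a.s. at most $(y+o(1))|G|$ vertices lie in components of order at least $\sqrt{|G|}$. So it suffices to prove that, for every fixed $\xi>0$, a.a.s. $L_1(G_p)\ge(y-\xi-o(1))|G|$. By Proposition~\ref{moderate} we may assume that $|F|>h^3$.

Choose $\delta\in(0,y^2/4)$ such that $(1-2\delta)(1-\delta)(y^2-2\delta)>(1-\varepsilon/2)y^2$, and apply Proposition~\ref{cells} to $B$. For $a\in V(F)$, the \emph{layer} $H\times\{a\}$ contains $N=|\cZ||K|$ disjoint cores $D(Z,(u,a))$, where $Z\in\cZ$ and $u\in V(K)$. Note that $Nz\ge(1-\delta)h$. A component \emph{fills} $a$ if it contains at least $(1-\delta)N$ of these cores. At most one component of $G_p$ fills a given vertex.

Let $a\ne a'$ be at distance less than $2h^3$ in $F$. Suppose that $a$ is filled by a component $C$ of $G_p$ and $a'$ by a different one. Then~\eqref{eq sever} holds for at least $(1-2\delta)N$ pairs. Apply Lemma~\ref{strip}, taking a spanning tree of $K$ for $T$ and a shortest path from $a$ to $a'$ for $P$. This is allowed by~\eqref{eq K}, and the restriction of $C$ to $B\sq T\sq P$ is a union of components there. As $\tau N\ge(y^2-2\delta)(1-\delta)ph$, we get
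\begin{equation}\label{eq q}
\Prob(\text{$a$ and $a'$ are filled by different components of $G_p$})\le q:=\exp(-(1-\varepsilon/2)y^2ph).
\end{equation}

By Observation~\ref{partition}, partition $F$ into connected \emph{windows} of orders between $h$ and $h^2$. Call a window $W$ \emph{good} if a largest component $C_W$ of $(H\sq W)_p$, chosen by a fixed rule, has at least $(y-\xi)h|W|$ vertices and fills some vertex of $W$. Different windows are good independently.

Each window is good with probability $1-o(1)$. Indeed, by Proposition~\ref{moderate} and Lemma~\ref{local}, a.a.s. $|C_W|\ge(y-o(1))h|W|$, and only $o(h|W|)$ vertices outside $C_W$ lie in components of $(H\sq W)_p$ of order at least $y^2z/2$. Hence only $o(N|W|)$ cores of size at least $y^2z/2$ lie outside $C_W$. By Proposition~\ref{cells}, each core is smaller than $y^2z/2$ with probability $o(1)$. So a.a.s. $C_W$ contains all but $o(N|W|)$ of the $N|W|$ cores over $W$, and then it fills some vertex of $W$.

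For each $a\in V(F)$, fix a connected set $V_a$ that contains $a$ and is a union of exactly $h$ windows. Then $|V_a|\le h^3$. Call an edge $aa'$ of $F$ \emph{faulty} if one of $V_a,V_{a'}$ contains no good window, or if two vertices of $V_a\cup V_{a'}$ are filled by different components of $G_p$. By~\eqref{eq q}, the expected number of faulty edges is at most
\[
\Delta|F|\,(2\cdot2^{-h}+4h^6q)=o(i(F)|F|),
\]
where we used~\eqref{eq logh} and the hypothesis on $i(F)$. So a.a.s. there are $o(i(F)|F|)$ faulty edges.

Delete the faulty edges from $F$. Every resulting component $U$ with $|U|\le|F|/2$ is incident with at least $i(F)|U|$ faulty edges, so these components cover $o(|F|)$ vertices in total. Hence one component $F'$ has $(1-o(1))|F|$ vertices.

For $a\in V(F')$, exactly one component of $G_p$ fills a vertex of $V_a$. This component does not change along edges of $F'$, so it is the same for all $a\in V(F')$. It contains $C_W$ for every good window $W$ that meets $F'$. By Markov's inequality, a.a.s. the good windows cover $(1-o(1))|F|$ vertices. Therefore a.a.s. $L_1(G_p)\ge(y-\xi-o(1))h|F|$, as required.
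\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), let $t_j=|G_j|-1\ge1$. For $n\ge3$,
\[
\frac h{2^{n-1}}=\prod_{j<n}\Big(1+\frac{t_j-1}2\Big)\ge1+\sum_{j<n}\frac{t_j-1}2\ge\frac1{n-1}\sum_{j<n}t_j\ge\frac{d-\Delta}{n-1}.
\]
So $ph\ge(1-o(1))c\,2^{n-1}/n$, and Theorem~\ref{main}~b) applies. For (ii), note that $h/|G_{n-1}|$ is the order of a product of weight $1$, so it exceeds $d^2$. Hence $\log|F|=o(ph)$, while $i(F)\ge1/|F|$ by connectivity.
\end{proof}

\section{Proof of Theorem~\ref{main}~c) -- optimality}\label{sec c}

The example in~\cite{Lic} cuts the product by closing all edges between two consecutive layers. To obtain the exact constant, we close essentially only the edges whose ends both lie in large components.

\begin{proof}[Proof of Theorem~\ref{main}~c)]
Fix $M$ with $y_M(c)^2\le(1+\varepsilon/4)y^2$. A \emph{block} consists of $2M$ consecutive layers. It is made of two slabs of $M$ layers each, joined by a matching of $h$ edges. Expose the two slabs, and call a component of a slab \emph{small} if it has fewer than $M$ vertices. Let $X$ be the number of matching edges with neither end in a small component. The slabs are independent products of weight $1$, so Lemma~\ref{local} gives $\E X\le(y_M(c)^2+o(1))h$.

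Call the block a \emph{barrier} if these $X$ edges are closed and every small component is incident with at most one open matching edge. Given the slabs, these conditions are decreasing, and at most $2h$ small components meet the matching. By the inequalities of Harris and Jensen, a block is a barrier with probability at least
\[
\E\big[(1-p)^X\big](1-M^2p^2)^{2h}\ge(1-p)^{\E X}(1-M^2p^2)^{2h}\ge\exp(-(1+\varepsilon/2)y^2ph).
\]

No open path inside a barrier joins its first layer to its last. Indeed, consider the components of the slabs that such a path visits. The first and the last meet all $M$ layers of their slab, so they are not small. Every other one is incident with two open matching edges, so it is not small either. The path would thus use one of the $X$ closed edges.

Fix an integer $r$, and divide $F$ into $r$ intervals of almost equal length. Each interval carries $\Omega(|F|)$ disjoint blocks, which are barriers independently. By the hypothesis on $|F|$, a.a.s. every interval carries a barrier. Then every component of $G_p$ lies over at most two consecutive intervals, so $L_1(G_p)\le(2/r+o(1))|G|$. As $r$ is arbitrary, the proof is complete.
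\end{proof}

\begin{remark}\label{rem degree}
\normalfont
The degree condition is optimal as well. Fix $\alpha>0$. Let $G_1=\dots=G_{n-1}=K_2$, and let $G_n$ be the hypercube of dimension $\lfloor\alpha n\rfloor$ with a leaf attached to every vertex. Then $d=(1+\alpha/2+o(1))n$ and $\Delta\le\alpha d$ for large $n$. The isoperimetric hypothesis of part b) holds because $\log|F|=O(n)$.

Half of the vertices of $G$ induce a hypercube of dimension $(1+\alpha+o(1))n$. By~\cite{AKS}, $G_p$ a.a.s. has a component of linear order as soon as $c>(2+\alpha)/(2+2\alpha)$. So there is already a giant at some $c<1$, and the threshold is not $1/d$. Since $y(c)\to0$ as $c\downarrow1$, the conclusion of part b) also fails for $c$ close to $1$.
\end{remark}

\section{Discussion and further questions}\label{sec disc}

Theorem~\ref{main} gives the best possible condition on $i(F)$ for every $H$. We do not claim that this condition is necessary for each individual $F$. The proof uses only that deleting a proportion about $\exp(-(1-\varepsilon)y^2ph)$ of the edges of $F$, in an arbitrary way, leaves an almost spanning component. It is natural to expect that random deletions give the exact criterion.

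\begin{question}
Let $q_\pm=\exp(-(1\pm\varepsilon)y^2ph)$. For every connected $F$, can the three percolations be coupled so that a.a.s.
\[
y\,\frac{L_1(F_{1-q_-})}{|F|}-o(1)\le\frac{L_1(G_p)}{|G|}\le y\,\frac{L_1(F_{1-q_+})}{|F|}+o(1)\,?
\]
\end{question}

Similarly, $\Delta=o(d)$ is optimal as a bound on the maximum degree, but rare vertices of larger degree may be harmless.

\begin{question}
Suppose that every factor has average degree $o(d)$ and that almost all vertices of $G$ have degree $(1+o(1))d$. Does Corollary~\ref{cor}~(ii) remain true with no bound on $\Delta$?
\end{question}

\end{document}
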